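\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\begin{center}
{\LARGE\bf Search Optimization, Giant Leaps, and the Page Time on the String Landscape}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It has been proposed that we inhabit a region of the string landscape which eternal inflation searches efficiently, and that vacua in such regions live for a de Sitter Page time. Existing arguments balance the mean first-passage time against a second requirement, such as recurrence. They neglect upward tunneling and constrain only an average lifetime. In this paper we derive the Page law from search efficiency alone. Our assumption is that tunneling rates are bounded by a network, of total strength at most $g$ per vacuum and per e-fold, which is independent of the $N$ vacuum energies lying below a scale $\Delta$. Keeping all upward transitions, we find the unique network that minimizes the expected mean first-passage time. Its low-lying vacua have lifetime $\tau_*=\Delta/(3g\Mp^2H^3)$. We then prove an inequality, valid for any topology and in the presence of terminal vacua and leakage, which shows that departures from $\tau_*$ in either direction slow down the search. Any region that is nearly optimal and has small losses therefore obeys the Page law for almost every individual vacuum, counted uniformly in $\ln V$. This remains true for the best of $\cN$ regions, because selection can only lower the search time from $(N/g)\ln N$ to about $(N/g)\ln(N/\ln\cN)$, a bound that we show is sharp. Finally, we show that funnels require a connectivity of order $N/\ln\cN$ or more.
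\end{abstract}

\section{Introduction}

The electroweak vacuum appears to be metastable, and the measured Higgs and top masses place it close to the boundary of stability~\cite{Buttazzo}. If low-energy parameters vary across a landscape of vacua~\cite{BP}, one may hope that the lifetime of our vacuum is explained by the way the landscape is populated. Along a world-line, or ``watcher'', eternal inflation is a random walk on the network of vacua~\cite{GSVW}. Finding a small cosmological constant on this network is a hard search problem~\cite{DD}, and at early times the vacua that are easiest to find are favored~\cite{DDGZ}. What, then, is the lifetime of a vacuum in a region where the search is as fast as possible?

\subsection{Search optimization and recurrence}

Khoury and Parrikar~\cite{KP} measured the efficiency of a region of $N$ de Sitter (dS) vacua by its average mean first-passage time (MFPT) $\cT$, also known as Kemeny's constant. Since $\cT$ can always be lowered by raising the rates, they added a competing requirement, called recurrence: $\cR\equiv\cT/N$ should diverge as $N\to\infty$. For a flat distribution of vacuum energies, the marginal power law gives $\cR\sim\ln N$ and an average lifetime of order the dS Page time,
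\be
\tau\sim \frac{\Mp^2}{H^3}\,.
\label{page}
\ee
The same scale was later obtained from an accessibility measure~\cite{Khoury}, from the divergent susceptibility of an open region~\cite{KKS}, and from an early-time measure that rewards long lifetimes~\cite{KW}. More recent work relates funnels to directed percolation, using probabilities that depend only on branching ratios~\cite{KW2}.

These derivations of~\eqref{page} share four limitations. The logarithmic divergence is singled out as a compromise, and is not shown to minimize anything. Upward tunneling is dropped~\cite{SV}. Only a mean lifetime is constrained, and a mean can be dominated by rare vacua unlike ours. Finally, the coefficient is fixed by dimensional analysis.

\subsection{Criticality from efficiency alone}

We will remove these limitations by replacing the second requirement with an assumption about the landscape. Below some scale $\Delta$, vacuum energies are taken to be uniformly distributed. Transition rates are bounded by link strengths that do not depend on these small energies, and the strengths at each vacuum add up to at most $g$ per e-fold. The precise statement is in Sec.~\ref{ensemble}. These parameters define a lifetime
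\be
\tau_*(V)\equiv\frac{\Delta}{gHV}=\frac{\Delta}{3g\Mp^2H^3}\,,
\label{taustar}
\ee
which is the Page time for $\Delta\sim\Mp^4$ and $g\sim1$.

In Sec.~\ref{optimal} we solve the optimization problem exactly for closed regions. The expected MFPT has a unique minimizer, in which every vacuum tunnels to every lower one at the same rate. Its low-lying vacua have lifetime~\eqref{taustar}.

Our main result, proved in Sec.~\ref{critical}, concerns individual regions, open or closed. Rank the vacua so that $V_1<\dots<V_N<\Delta$. Let $\tau_j$ be the lifetime of vacuum $j$, and let $b_j$ be its branching ratio into terminals or out of the region. For $2\le m\le N$ define the {\it deviation} and the {\it loss},
\be
\cD\equiv\sum_{j=m}^N\frac1j\min\left\{1,\ \ln^2\frac{\tau_j}{\tau_*(V_j)}\right\},\qquad \cL\equiv\sum_{j=m}^N\frac{b_j}{j}\,.
\label{DL}
\ee
{\it For any network topology, with probability at least $1-2000\,{\rm e}^{-m/200}$,}
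\be
\boxed{\ g\cR\ \ge\ \ln\frac Nm+\cD-3\cL-30\ }
\label{main}
\ee
The optimal network has $g\cR\le\ln N+1$. Thus, for small losses, the divergence of $\cR$ need not be imposed: it is unavoidable, and the logarithm is the true minimum. Moreover, a region can approach this minimum only if $\cD\ll\ln N$. This forces individual lifetimes to agree with~\eqref{taustar}, coefficient included.

Because exceptions to~\eqref{main} are exponentially rare, the conclusion survives selection from an enormous ensemble of regions. In Sec.~\ref{selection} we determine how much selection can gain, and show that it cannot turn a large sparse network into a funnel. Section~\ref{pheno} discusses the consequences for our vacuum.

\section{Random Walks on the Landscape}

\subsection{Transition rates}

Consider a finite, connected network of dS vacua, with energies $V_x=3\Mp^2H_x^2$ and entropies $S_x=24\pi^2\Mp^4/V_x$. We measure time in e-folds, which corresponds to the Hubble time step used in~\cite{KP}. The $x\to y$ rate $\kappa_{yx}$ obeys detailed balance~\cite{LW},
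\be
\kappa_{yx}w_x=\kappa_{xy}w_y\,,\qquad w_x=H_x^4\,{\rm e}^{S_x}\,.
\ee
We assume throughout that entropies are at least 4, as they are in any semiclassical vacuum. Since ${\rm d}\ln w/{\rm d}S=1-2/S\ge1/2$, we have
\be
\frac{w_y}{w_x}\le {\rm e}^{-(S_x-S_y)/2}\qquad\text{for } V_y\ge V_x\,.
\label{wratio}
\ee

Vacuum $x$ may also decay to terminals, or leak out of the region, at a combined rate $\mu_x\ge0$. Watchers that leave do not return. The region is {\it closed} if all $\mu_x$ vanish, which is the setting of~\cite{KP}. The total rate, branching ratio and proper lifetime are
\be
\Gamma_x=\mu_x+\sum_y\kappa_{yx}\,,\qquad b_x=\frac{\mu_x}{\Gamma_x}\,,\qquad \tau_x=\frac1{H_x\Gamma_x}\,.
\ee

\subsection{Mean first-passage time}

Occupation probabilities evolve with the matrix $M_{yx}=\kappa_{yx}-\delta_{yx}\Gamma_x$. With $W={\rm diag}(w_x)$, the matrix $K=-W^{-1/2}MW^{1/2}$ is symmetric, and $K_{xx}=\Gamma_x$. Writing $\psi_x=\sqrt{w_x}f_x$, its quadratic form is
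\be
\psi^\top K\psi=\cE(f)\equiv\frac12\sum_{x,y}w_x\kappa_{yx}(f_x-f_y)^2+\sum_xw_x\mu_xf_x^2\,.
\label{form}
\ee
Denote its eigenvalues by $0\le\lambda_1<\lambda_2\le\dots$ and its orthonormal eigenvectors by $v^{(\ell)}$. Our figure of merit is
\be
\cT=\sum_{\ell\ge2}\frac1{\lambda_\ell}\,.
\ee
For a closed region, $\lambda_1=0$, $v^{(1)}_x\propto\sqrt{w_x}$, and $\cT$ is the average MFPT~\cite{KP,AF}. For an open region, $\cT$ is smaller than the trace $\Tr K^{-1}$ studied in~\cite{KKS}, so our lower bound applies to that quantity as well.

\subsection{Statistical ensemble}
\label{ensemble}

We make two assumptions.
\begin{enumerate}
\item[(i)] {\it Bounded links.} There is a symmetric matrix $B_{xy}\ge0$, with zero diagonal, such that
\be
\kappa_{yx}\le B_{xy}\,,\qquad \sum_yB_{xy}\le g\,.
\label{envelope}
\ee
\item[(ii)] {\it A flat window.} There are $N$ vacua with $V<\Delta$. Given $B$, and given which vacua these are, their energies are independent and uniform on $(0,\Delta)$.
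\end{enumerate}
We write $S_\Delta\ge4$ for the entropy at $V=\Delta$, and set $\cR=\cT/N$. Unless stated otherwise, the region may contain any number of vacua above $\Delta$, with any topography. The rates $\kappa_{yx}$ allowed by~\eqref{envelope}, and the loss rates $\mu_x$, may depend on all the energies in an arbitrary way.

Let $\sigma_j$ be the node with the $j$th lowest energy. By (ii), $\sigma$ is a uniformly random ordering of the window, independent of $B$ and of the values $V_1<\dots<V_N$. Indices $i,j$ will always denote ranks, so that for instance $\Gamma_j\equiv\Gamma_{\sigma_j}$. We treat $B$ as fixed, and denote ensemble averages by $\langle\dots\rangle$.

Flatness is the usual assumption~\cite{Weinberg}. The rest sharpens two statements in~\cite{KP}: that barriers are uncorrelated with vacuum energies, and that a vacuum must survive for a Hubble time, which suggests $g\lesssim1$. Our version is stronger than those statements. The sum in~\eqref{envelope} includes links that happen to point uphill, and it bounds rates per e-fold, with the Hubble volume factor included. Physically, it says that a vacuum would remain metastable however the energies in the window were reassigned.

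Some assumption of this kind is necessary. If every vacuum could be wired to the lowest one with rate $g$, then~\eqref{form} would give $\lambda_2\ge g$, and $\cR$ would be bounded.

\section{The Optimal Funnel}
\label{optimal}

In this Section all vacua lie in the window. Define the {\it complete funnel} as the closed region in which every downward rate equals $\alpha\equiv g/(N-1)$, that is,
\be
\kappa_{ij}=\alpha\min\{1,w_i/w_j\}\,,\qquad i\neq j\,.
\label{complete}
\ee
It satisfies~\eqref{envelope} with $B_{xy}=\alpha$ for $x\ne y$. A similar pattern of ``giant leaps''~\cite{BD} was used as a toy example in~\cite{KP}.

We will show that {\it for any values $V_1,\dots,V_N$, and any closed region obeying {\rm (i)} and {\rm (ii)},}
\be
\langle\cT\rangle\ \ge\ \cT_*\equiv\frac{N-1}{g}\sum_{j=1}^{N-1}\frac1{j+\Omega_j}\,,\qquad \Omega_j\equiv\sum_{i>j}\frac{w_i}{w_j}\,,
\label{exact}
\ee
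{\it with equality if and only if the region is almost surely the complete funnel.} The average is taken at fixed $V_1,\dots,V_N$.

\subsection{Spectrum}

The process~\eqref{complete} is known in statistics as the Metropolized independence sampler, and was diagonalized by Liu~\cite{Liu}. We recall the solution. The eigenvalue equation is $\sum_i\kappa_{ik}(f_k-f_i)=\lambda f_k$. For $1\le j<N$, take $f_i=0$ for $i<j$, $f_j=-\Omega_j$, and $f_i=1$ for $i>j$. The left-hand side vanishes for $k<j$, because $\sum_iw_if_i=0$. It equals $-\alpha\Omega_j(j+\Omega_j)$ for $k=j$, and $\alpha(j+\Omega_j)$ for $k>j$. These $N-1$ functions are linearly independent, so the non-zero eigenvalues are
\be
\alpha\,(j+\Omega_j)\,,\qquad j=1,\dots,N-1\,.
\label{liu}
\ee
Hence the complete funnel has $\cT=\cT_*$, and
\be
g\cR_*\le\ln N+1\,.
\label{upper}
\ee

\subsection{Optimality}

We use convexity and symmetrization, as is standard in the optimization of resistor networks and Markov chains~\cite{GBS,CW}. Label the vacua by rank. At fixed energies all closed regions share the zero mode $\sqrt{w_j}$. Restrict $K$ to its orthogonal complement, so that $\cT=\Tr K^{-1}$, and let $K_*$ be the matrix of the complete funnel.

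For $i<j$ the pair $(\sigma_i,\sigma_j)$ is uniformly distributed, so
\be
\langle\kappa_{ij}\rangle\le\frac{1}{N(N-1)}\sum_{x,y}B_{xy}\le\alpha\,.
\ee
By~\eqref{form}, $K$ is linear and increasing in the downward rates. Therefore $K_*-\langle K\rangle$ is positive semi-definite. Now use the identity
\be
K^{-1}-K_*^{-1}=K_*^{-1}(K_*-K)K_*^{-1}+K_*^{-1}(K-K_*)K^{-1}(K-K_*)K_*^{-1}\,.
\ee
The trace of the first term has non-negative average. The trace of the second is non-negative, and vanishes only for $K=K_*$. This proves~\eqref{exact}, including the case of equality.

\subsection{Page lifetime}

In the complete funnel $\Gamma_j=\alpha(j-1+\Omega_j)$, so that
\be
\frac{\tau_j}{\tau_*(V_j)}=\frac{(N-1)V_j/\Delta}{j-1+\Omega_j}\,.
\ee
Given $V_j$, the $N-j$ higher energies are uniform on $(V_j,\Delta)$. Changing variables from $V$ to $S$ gives
\be
\langle\Omega_j\,|\,V_j\rangle=\frac{N-j}{\Delta-V_j}\,\frac{V_j}{S_j}\int_{S_\Delta}^{S_j}{\rm d}S\;{\rm e}^{S-S_j}\left(\frac{S_j}{S}\right)^4 .
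\label{Omega}
\ee
The integral tends to 1 as $S_j\to\infty$. Since $\langle V_j\rangle=j\Delta/(N+1)$, it follows that $\Omega_j/j\to0$ in probability whenever $j/N\to0$. If also $j\to\infty$, then $NV_j/(j\Delta)\to1$ in probability. Therefore
\be
\frac{\tau_j}{\tau_*(V_j)}\to1\qquad\text{in probability, for } 1\ll j\ll N\,.
\label{pagelaw}
\ee

\subsection{First passage and survival}
\label{survival}

The origin of the Page time is now simple. Only a fraction $V/\Delta=S_\Delta/S$ of the vacua lie below $V$. A search that cannot tell which ones they are needs of order $S/S_\Delta$ attempts, and it can make $g$ attempts per e-fold. This is the entropic slowing down found in the Barrat--M\'ezard model of glasses~\cite{BM}.

The counting can be made precise by the usual argument for black-box search. Suppose each $\kappa_{yx}$ depends on no energies other than $V_x$ and $V_y$, and the starting node is independent of the energies. Let a Poisson clock tick at rate $g$. At each tick, a watcher at $x$ proposes $y$ with probability $B_{xy}/g$, and moves there with probability $\kappa_{yx}/B_{xy}$. Each energy can be drawn when it is first needed, and is then uniform and independent of the past. On average at most $1+gt$ energies are drawn by time $t$. Losses only shorten the walk, so on any network
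\be
{\rm Prob}\,(\text{an energy below $V$ is reached by time $t$})\le(1+gt)\frac V\Delta\,.
\ee
The complete funnel attains this time scale, since it enters the $k$ lowest vacua at the constant rate $\alpha k$.

The same example explains the definition of $\cL$. Add loss rates to the complete funnel and start from a uniformly chosen vacuum. This is equivalent to running the closed walk and killing it with probability $b_j$ at each departure from $j$. The closed walk first enters $\{1,\dots,j\}$ at a uniformly distributed point, whatever its history. The events ``$j$ is visited before any lower vacuum'' are therefore independent, with probabilities $1/j$, as in the classical theory of records. Counting only the first departure from each record gives
\be
{\rm Prob}\,(\text{the bottom is reached})\le\prod_{j=2}^N\left(1-\frac{b_j}j\right)\le{\rm e}^{-\cL}\,.
\ee
Thus $\cL$ must stay bounded if a finite fraction of watchers is to reach the bottom of this funnel.

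\section{Dynamical Criticality}
\label{critical}

A bound on the average MFPT does not exclude rare regions that do much better, and rare regions are the ones that selection picks out. We now prove~\eqref{main}, which controls them.

Let $n=\lfloor N/16\rfloor$. If $m>n$, the right-hand side of~\eqref{main} is at most $1+2\ln16-30<0$, and there is nothing to prove. We therefore assume $m\le n$. In this Section, $\sum'$ denotes a sum over $m\le j\le n$. Define
\be
r_j\equiv\frac{N\Gamma_j}{gj}\,,\qquad \delta_j\equiv\frac18\left(\frac mj\right)^{1/4},\qquad \eta_j\equiv3\delta_j+\sqrt{\frac jN}\,.
\ee
In this range $\eta_j<1$, and comparison with integrals gives
\be
{\sum}'\frac{\delta_j}j\le\frac58\,,\qquad {\sum}'\frac{\eta_j}j\le\frac52\,,\qquad{\sum}'\frac1{j^2}\le\frac2m\,.
\label{sums}
\ee
We show in the Appendix that, except with probability $1600\,{\rm e}^{-m/192}$, the energies are regular:
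\be
\left|\frac{NV_j}{j\Delta}-1\right|\le\delta_j\qquad\text{for all } m\le j\le N\,.
\label{regular}
\ee

\subsection{From eigenvalues to lifetimes}

Write $v\equiv v^{(1)}$. Completeness and the Cauchy--Schwarz inequality give
\be
(1-v_x^2)^2=\Big(\sum_{\ell\ge2}v_x^{(\ell)2}\Big)^2\le\Big(\sum_{\ell\ge2}\lambda_\ell v_x^{(\ell)2}\Big)\Big(\sum_{\ell\ge2}\frac{v_x^{(\ell)2}}{\lambda_\ell}\Big)\le\Gamma_x\sum_{\ell\ge2}\frac{v_x^{(\ell)2}}{\lambda_\ell}\,.
\ee
Dividing by $\Gamma_x$ and summing over $x$, we obtain
\be
\cT\ge\sum_x\frac{(1-v_x^2)^2}{\Gamma_x}\,,\qquad\text{hence}\qquad g\cR\ge{\sum}'\frac{(1-v_j^2)^2}{j\,r_j}\,.
\label{CS}
\ee
This takes the place of the downward approximation.

Next let $\chi(r)=\min\{1,\ln^2r\}$. For every $r>0$,
\be
\frac1r\ \ge\ h(r)\equiv2-\min\{r,3\}+\chi(r)\,.
\ee
For $r\le3$ this follows from $r+r^{-1}-2=4\sinh^2(\frac12\ln r)\ge\ln^2r$. For $r>3$ it holds because $h\le0$. Since $h\le3$, we have $(1-v_j^2)^2/r_j\ge h(r_j)-6v_j^2$, whatever the sign of $h(r_j)$. Using $\sum_xv_x^2=1$, the bound~\eqref{CS} becomes
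\be
g\cR\ \ge\ {\sum}'\frac{2-\min\{r_j,3\}+\chi(r_j)}{j}-6\,.
\label{step1}
\ee
It remains to show that $\min\{r_j,3\}$ is at most about 1 on logarithmic average.

\subsection{Upward transitions}

Successive vacua typically differ in entropy by $S_\Delta N/j^2$, which is small for $j\gg\sqrt{S_\Delta N}$. Upward transitions to nearby ranks are therefore not suppressed. We split the destinations of vacuum $j$ into lower vacua, {\it nearby} vacua with $j<i\le(1+\eta_j)j$, and {\it distant} vacua, which comprise all the others, including those above the window.

Assume~\eqref{regular}. A distant vacuum $y$ has $V_y\ge(1-\delta_j)(1+\eta_j)j\Delta/N$, and so
\be
S_j-S_y\ \ge\ S_\Delta\frac Nj\,\frac{\eta_j-2\delta_j-\delta_j\eta_j}{(1-\delta_j^2)(1+\eta_j)}\ \ge\ 2\sqrt{\frac Nj}\,.
\ee
By detailed balance, \eqref{wratio} and~\eqref{envelope}, the total rate to distant vacua is at most $g\,{\rm e}^{-\sqrt{N/j}}\le24g(j/N)^2$. For the other two classes we use $\kappa\le B$ and define
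\be
X_j=\frac N{gj}\sum_{i<j}B_{\sigma_i\sigma_j}\,,\qquad Y_j=\frac N{gj}\sum_{j<i\le(1+\eta_j)j}B_{\sigma_i\sigma_j}\,.
\ee
Transitions within the region make up a fraction $1-b_j$ of $\Gamma_j$. Thus $(1-b_j)r_j\le X_j+Y_j+24j/N$, which implies
\be
\min\{r_j,3\}\le\min\{X_j,3\}+\min\{Y_j,3\}+\frac{24j}N+3b_j\,.
\label{step2}
\ee

\subsection{Statistical average}

The variables $X_j$ and $Y_j$ depend only on the random ordering $\sigma$. We control them by revealing this ordering in two different ways.

First reveal $\sigma_1,\sigma_2,\dots$ from the bottom up. Given its predecessors, $\sigma_j$ is uniform among $N-j+1$ nodes. Each predecessor has total link strength at most $g$, so
\be
\langle X_j\,|\,\sigma_1,\dots,\sigma_{j-1}\rangle\le\frac N{gj}\,\frac{g(j-1)}{N-j+1}\le1+\frac{2j}N\,.
\ee
Next start afresh and reveal $\sigma_{2n},\sigma_{2n-1},\dots$ downward, leaving the ranks above $2n$ hidden. Then $Y_j$ is known once $\sigma_j$ is revealed, and $\sigma_j$ is uniform among at least $N/2$ nodes. There are at most $\eta_jj$ nearby vacua, so
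\be
\langle Y_j\,|\,\sigma_{j+1},\dots,\sigma_{2n}\rangle\le\frac N{gj}\,\frac{g\,\eta_jj}{N/2}=2\eta_j\,.
\ee

We now use the Hoeffding--Azuma inequality~\cite{McD}. If each term of a sequentially revealed sum lies in a fixed interval of length $c_j$, the sum exceeds the sum of its conditional means by $s$ or more with probability at most $\exp(-2s^2/\sum c_j^2)$. Take $c_j=3/j$ and $s=3$. By~\eqref{sums}, each of the inequalities
\be
{\sum}'\frac{\min\{X_j,3\}}j\le{\sum}'\frac1j+\frac{2n}N+3\,,\qquad {\sum}'\frac{\min\{Y_j,3\}}j\le5+3
\label{azuma}
\ee
fails with probability at most ${\rm e}^{-m}$. Combining them with~\eqref{step2}, and using $26n/N<2$, gives
\be
{\sum}'\frac{\min\{r_j,3\}}j\le{\sum}'\frac1j+3\cL+13\,.
\ee
Substituting in~\eqref{step1},
\be
g\cR\ \ge\ {\sum}'\frac1j+{\sum}'\frac{\chi(r_j)}j-3\cL-19\,.
\label{step3}
\ee

\subsection{From ranks to energies}

By definition $\tau_*(V_j)/\tau_j=r_j\,j\Delta/(NV_j)$. According to~\eqref{regular}, its logarithm differs from $\ln r_j$ by at most $2\delta_j$. The function $\min\{1,u^2\}$ has slope at most 2 in magnitude, and the ranks above $n$ contribute at most $\ln(N/n)\le\ln32$ to $\cD$. Hence
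\be
{\sum}'\frac{\chi(r_j)}j\ge\cD-\frac52-\ln32\,,\qquad{\sum}'\frac1j\ge\ln\frac Nm-\ln16\,.
\ee
Inserted in~\eqref{step3}, the constants add up to less than 30. The probability that~\eqref{regular} or~\eqref{azuma} fails is at most $1600\,{\rm e}^{-m/192}+2{\rm e}^{-m}\le2000\,{\rm e}^{-m/200}$. This completes the proof of~\eqref{main}. We have not tried to optimize the constants.

\section{Natural Selection of Regions}
\label{selection}

Following~\cite{KP}, imagine an ensemble of $\cN$ regions with common $N$, $g$ and $\Delta$, but with different networks and rates. Fix a small probability $p$ and set
\be
m=\left\lceil200\ln(2000\,\cN/p)\right\rceil ,
\label{mchoice}
\ee
which we assume is less than $N$. By the union bound, \eqref{main} holds in {\it all} regions simultaneously with probability at least $1-p$. The regions need not be independent.

\subsection{Lifetimes in efficient regions}

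Consider any region of the ensemble that meets the benchmark~\eqref{upper} set by the complete funnel. By~\eqref{main},
\be
\cD\le\ln m+3\cL+31\,.
\ee
Give the vacuum of rank $j\ge m$ the weight $1/j$. By~\eqref{regular} this is essentially the uniform distribution in $\ln V$. For $0<\epsilon\le1$, the weighted fraction of vacua with $|\ln(\tau_j/\tau_*)|\ge\epsilon$ is then at most
\be
\frac{\ln m+3\cL+31}{\epsilon^2\ln(N/m)}\,.
\label{fraction}
\ee
More generally, {\it if $\ln m$ and $\cL$ are $o(\ln N)$, then every region has $g\cR\ge(1-o(1))\ln N$. In any region that attains this leading behavior, all but a vanishing fraction of the vacua have $\tau_j=(1+o(1))\,\tau_*(V_j)$.} No functional form for the lifetime has been assumed.

As an illustration, take $N=10^{500}$, and let $\cN=10^{272000}$, the estimated number of flux vacua of the geometry studied in~\cite{TW}. Then $m=1.3\times10^8$ makes $p$ negligible. No closed region improves on~\eqref{upper} by more than 5\%. In any closed region that satisfies~\eqref{upper}, more than 95\% of the vacua have lifetimes within a factor ${\rm e}$ of $\tau_*$.

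\subsection{The gain from selection}

Equations~\eqref{main} and~\eqref{mchoice} allow selection to lower $g\cR$ by about $\ln\ln\cN$. This gain can be realized. We will show that {\it for large $N$ and any integer $1\le k\le\sqrt N/\ln N$, there is a closed region for which}
\be
g\cR\le\ln\frac Nk+9\qquad\text{\it with probability at least }\ \tfrac12(2k\ln N)^{-k}\,.
\label{sharp}
\ee

Let all vacua lie in the window. Put $a=1/\ln N\le1/2$, and single out a core of $\lfloor aN/k\rfloor$ nodes. Give every link the strength $(1-a)g/N$, and add $gk/N$ to links within the core. The row sums are at most $g$. Let the downward rates equal these strengths.

Since $k^2\le aN/2$, the $k$ lowest vacua all fall in the core with probability at least $(a/2k)^k$. Independently, by the discussion below~\eqref{Omega}, we have $\Omega_k\le k$ with probability at least $1/2$ for large $N$. Suppose both events occur, and let $f$ be any function with $f_1=0$. The core links to vacuum 1 give
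\be
P\equiv\sum_{i\le k}w_if_i^2\le\frac N{gk}\,\cE(f)\,.
\ee
For $j>k$ use $f_j^2\le\frac2k\sum_{i\le k}\left[(f_j-f_i)^2+f_i^2\right]$. Since $\sum_{j>k}w_j=\Omega_kw_k\le kw_i$ for $i\le k$,
\be
\sum_{j>k}w_jf_j^2\le\frac{2N}{(1-a)gk}\,\cE(f)+2P\le\frac{6N}{gk}\,\cE(f)\,.
\ee
The min-max principle then gives $\lambda_2\ge gk/(7N)$. All downward rates are also at least $(1-a)g/N$, so comparison with~\eqref{liu} gives $\lambda_{j+1}\ge(1-a)gj/N$. Using the first bound for $j\le k$ and the second for $j>k$,
\be
g\cR\le7+\frac{\ln(N/k)}{1-a}\le\ln\frac Nk+9\,,
\ee
which is~\eqref{sharp}.

Now take $\cN$ independent copies, with $1\le\ln\cN\le\sqrt N$, and choose $k=\lfloor\ln\cN/(2\ln N)\rfloor$. Each copy succeeds with probability at least $\frac12\cN^{-1/2}$, so one of them does with probability at least $1-{\rm e}^{-\sqrt{\cN}/2}$. If $k=0$, use the complete funnel. Together with~\eqref{main}, this fixes the smallest MFPT that selection among $\cN$ closed regions can deliver:
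\be
\cT_{\rm best}=\frac Ng\left[\ln\frac N{\ln\cN}+{\cal O}(\ln\ln N)\right].
\ee

\subsection{Funnel topography and connectivity}

A funnel, in the sense of~\cite{KP}, is a region in which every vacuum but the lowest has a downward transition. Suppose that $B$ links each vacuum in the window to at most $q\ge1$ others in the window, and that $m\le N/(250q)$. We claim that {\it with probability at least $1-2000\,{\rm e}^{-m/200}$, a closed region of this kind is not a funnel, and}
\be
\cT\ge\frac1{4g}\exp\left(\frac{S_\Delta N}{14\,m}\right).
\label{sparse}
\ee

Consider the block of ranks $m<j\le2m$. Reveal the other ranks up to $4m$ first, and then the block, in either increasing or decreasing order. Call a vacuum of the block {\it attached} if it is linked to one revealed before it. In either order, this has conditional probability at most $4mq/(N-4m)\le0.032$.

If every vacuum of the block has a neighbor of rank at most $4m$, then at least $m/2$ of them are attached in one of the two orders. The probability of this is at most $2\cdot2^m(0.032)^{m/2}\le2{\rm e}^{-m}$. Otherwise, some $j$ in the block has no such neighbor, and in particular no downward transition.

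Assuming~\eqref{regular}, this vacuum has $V_j\le\frac94m\Delta/N$, while its neighbors have $V_y\ge\frac72m\Delta/N$. Thus $S_j-S_y\ge S_\Delta N/(7m)$, and~\eqref{wratio} gives $\Gamma_j\le g\,{\rm e}^{-S_\Delta N/(14m)}$. In a closed region $v_j^2=w_j/\sum_xw_x\le1/j\le1/2$, so~\eqref{sparse} follows from~\eqref{CS}.

With $m$ given by~\eqref{mchoice}, we conclude that an ensemble is likely to contain a funnel only if $q\gtrsim N/\ln\cN$. Under our assumptions, efficient search in a large window requires giant leaps.

\section{Phenomenological Implications}
\label{pheno}

The following consequences assume that our vacuum is a typical member, with the weight $1/j$, of an efficient region with small losses. Whether this is so depends on the measure, which we have not addressed.

{\bf Lifetime of our vacuum:} Equations~\eqref{taustar} and~\eqref{fraction} give
\be
\tau\sim\frac{\Delta}{g\Mp^4}\times10^{130}~{\rm years}\,.
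\ee
For $\Delta\sim\Mp^4$ and $g\sim1$ this is the estimate of~\cite{KP}, now as a typical value. The power $H^{-3}$ is independent of the network and of the topography above $\Delta$.

{\bf Higgs metastability:} The lifetime fixed by optimization is the total one. The Higgs instability leads to negative vacuum energy and so contributes to $\mu_j$. Its partial lifetime therefore obeys $\tau_{\rm EW}\ge\tau_j/b_j\gtrsim\tau_*$. The Standard Model estimate, $10^{983^{+1410}_{-430}}$~years~\cite{KS}, lies far above the Page time and satisfies this bound. For the same reason, search efficiency as formulated here does not by itself explain why the electroweak vacuum is metastable.

{\bf Size of our region:} The Page law applies to ranks $j\gg m$. It does not apply to the lowest vacuum, which in a closed region can only tunnel upward. To apply it to our vacuum one needs $N\gg m\Delta/V_0$, where $V_0\sim10^{-120}\Mp^4$.

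\section{Conclusions}

We have shown that the Page lifetime follows from minimizing the MFPT, once the strength of the tunneling network is bounded independently of the small vacuum energies. The argument needs neither recurrence nor the downward approximation. It identifies the exact optimum, fixes the coefficient of the lifetime, and constrains individual vacua in every nearly optimal region with small losses. These conclusions hold even for the best of an enormous number of regions.

The results are conditional on assumptions (i) and (ii). We have not shown that string theory contains networks connected enough to reach the optimum, and~\eqref{sparse} shows that this is a demanding requirement. A landscape in which links are strongly correlated with energies down to $V=0$ would evade our bounds. It would be interesting to determine $\Delta$, $g$ and the connectivity in explicit flux compactifications.

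\appendix
\section*{Appendix: Regularity of the Vacuum Energies}

Here we derive~\eqref{regular}. A binomial variable $Z$ with mean $\nu$ obeys the Chernoff bounds~\cite{McD}
\be
{\rm Prob}(Z\le\nu-s)\le{\rm e}^{-s^2/(2\nu)}\,,\qquad{\rm Prob}(Z\ge\nu+s)\le{\rm e}^{-s^2/(2\nu+2s/3)}\,.
\ee
The number of vacua below $(1\pm\delta_j)j\Delta/N$ is binomial with mean $(1\pm\delta_j)j$. (If the upper threshold exceeds $\Delta$, then $V_j$ lies below it automatically.) A violation of~\eqref{regular} at rank $j$ requires one of these two counts to deviate from its mean by at least $\delta_jj$. This has probability at most $2{\rm e}^{-\delta_j^2j/3}=2{\rm e}^{-\sqrt{mj}/192}$. Comparing the sum with an integral,
\be
\sum_{j\ge m}2\,{\rm e}^{-\sqrt{mj}/192}\le2\,{\rm e}^{-m/192}\left(1+384+\frac{2\cdot192^2}m\right).
\ee
For $m\ge192$ this is less than $1600\,{\rm e}^{-m/192}$. For smaller $m$ the claimed bound exceeds 1 and holds trivially.

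\end{document}
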